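\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\oO}{\overline\Omega}
\newcommand{\veps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\rk}{rank}

\title{Composition operators with smooth symbols on Cartan domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

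\begin{document}

\begin{abstract}
We extend Wogen's theorem from the ball to irreducible bounded symmetric domains of arbitrary rank. Above an explicit threshold on the weight, the continuity of a composition operator with a $\mathcal C^2$ symbol on a weighted Bergman space is characterized by the first two derivatives of the symbol at the tripotents. On the Lie balls, all weights are covered. On tube domains of rank at least three the threshold is optimal, and no fixed number of derivatives suffices just below it. We also characterize compactness.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic self-map $\phi$ of a domain $\Omega\subset\CC^n$ acts on holomorphic functions through the composition operator $C_\phi f=f\circ\phi$. On the disc, Littlewood's theorem shows that this action preserves the Hardy space and the weighted Bergman spaces. In higher dimension this already fails for polynomial maps. One then looks for a criterion of continuity which can be read on $\phi$, at least when $\phi$ is smooth up to the boundary.

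The model result is Wogen's theorem \cite{Wo}. On the Euclidean ball, continuity amounts to a strict inequality between the first and the second derivatives of $\phi$ at the contact points. We refer to \cite{KS} for Bergman spaces and to \cite{KL} for strictly pseudoconvex domains. The polydisc was studied in \cite{KSZ,Ba,Ko}. Bayart and Dorval \cite{BD} showed that, for small weights, finitely many derivatives do not decide the question there. Dorval \cite{Do} then characterized continuity on the polydisc of dimension $d$ for the weights $\beta\geq d-3$, and compactness for $\beta>d-3$.

The ball and the polydisc are the simplest bounded symmetric domains, and the problem on general ones is a theme of Russo's survey of open questions \cite{Ru}. For irreducible domains (the Cartan domains), the known results are Carleson measure criteria \cite{Zh,Ya}, and compactness criteria which assume continuity on a space with a smaller weight \cite{LH,Ya}. To our knowledge, no analogue of Wogen's theorem was available on any irreducible domain of rank at least two, not even on the ball of $2\times2$ matrices.

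We give such an analogue on all Cartan domains. Let $\Omega$ have rank $r$ and multiplicities $a,b$, and set
\begin{equation}\label{eq:threshold}
\beta_\Omega=r-3+a\,\frac{(r-1)(r-2)}2+b(r-1).
\end{equation}
We call a weight $\beta>-1$ \emph{admissible} if $\beta\geq\beta_\Omega$, the inequality being strict when $r=2$. Our main result, Theorem \ref{thm:main}, lists three conditions on a $\mathcal C^2$ symbol. First, $\phi$ does not raise the rank of boundary faces. Second, where it preserves the rank, its normal derivative is invertible. Third, an inequality of Wogen type holds for each nested pair of such faces. These conditions are necessary for the continuity of $C_\phi$ on $A^2_\beta(\Omega)$ for every $\beta>-1$, and sufficient for every admissible $\beta$. The theorem is complemented as follows.
\begin{itemize}
\item \emph{Lie balls} (Corollary \ref{cor:lie}): here $\beta_\Omega=-1$. The problem is solved for all weights, and the answer does not depend on the weight.
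\item \emph{Compactness} (Corollary \ref{cor:compact}): for $\beta>\max(-1,\beta_\Omega)$, $C_\phi$ is compact if and only if $\phi$ lowers the rank of every proper face.
\item \emph{Optimality} (Theorem \ref{thm:sharp}): on a tube domain of rank at least three, the conditions are insufficient for every $\beta<\beta_\Omega$. Moreover, no criterion involving a fixed number of derivatives is valid just below $\beta_\Omega$.
\end{itemize}
The proofs also apply to the powers of a ball. For the ball and the polydisc we recover the criteria of Wogen and of Dorval; the first two conditions are the Jordan counterparts of those of \cite{Do}. We do not treat the Hardy space, and we do not claim that $\beta_\Omega$ is optimal when $b>0$.

Our starting point is the mechanism of \cite{BD}. A Julia--Carath\'eodory lemma freezes the normal derivative along a face. The volume of the preimage of a Carleson box then splits into a radial factor, which carries the weight, and an angular factor. On a Cartan domain the radial variable is an element of a Jordan algebra, whose eigenvectors move. There are also complex tangential directions, in which up to $r$ different scales interact. We handle both difficulties by comparing two points of the preimage. A Harnack inequality and a convexity argument bound their difference, scale by scale, and a slicing lemma converts these bounds into a volume estimate.

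\section{Preliminary results}

\subsection{Notations}
Throughout, $\Omega$ is an irreducible bounded symmetric domain or a power $(\BB_n)^r$ of a Euclidean ball. It is realized as the open unit ball, for the spectral norm $\|\cdot\|$, of a Hermitian Jordan triple $V$. The facts recalled here can be found in \cite{Lo,FK}. The example to keep in mind is a space of matrices with $\{x,y,z\}=(xy^*z+zy^*x)/2$. We denote by $K$ the group of linear automorphisms of $\Omega$. The $K$-invariant inner product, with norm $|\cdot|$, is normalized so that minimal tripotents have length one. A \emph{symbol} is a holomorphic map $\phi:\Omega\to\Omega$ of class $\mathcal C^2$ on $\oO$. The constants implied by $\lesssim$ and $\simeq$ may depend on $\Omega$, $\phi$ and $\beta$.

A \emph{tripotent} is an element $u$ with $\{u,u,u\}=u$. Those of rank $k$ form a compact manifold $\cM_k$. The operator $2\{u,u,\cdot\}$ has eigenspaces $V_j(u)$, $j=0,1,2$, with orthogonal projections $P_j(u)$. They satisfy $\{V_i,V_j,V_l\}\subset V_{i-j+l}$ and $\{V_2,V_0,V\}=\{V_0,V_2,V\}=0$. The space $A(u)=\{y:\{u,y,u\}=y\}$ is a Euclidean Jordan algebra with unit $u$ and product $\{y,u,y'\}$. It is spanned by its idempotents, and $V_2(u)=A(u)\oplus iA(u)$. We write $v\leq u$ when $v$ is an idempotent of $A(u)$. If $x\in V_1(u)$, then $\{x,x,u\}\in A(u)$.

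Each $z\in\oO$ can be written $z=\sum_{i=1}^r s_ie_i$, where $1\geq s_1\geq\dots\geq s_r\geq0$ and $(e_i)$ is a frame of orthogonal minimal tripotents. We set
$$\rho_i(z)=1-s_i,\qquad \rho_0(z)=\rho_{r+1}(z)=1,\qquad z^{[j]}=\sum_{i\leq j}s_ie_i.$$
A frame gives a joint Peirce decomposition $V=\bigoplus_{0\leq i\leq l\leq r}V_{il}$, with projections $P_{il}$. Here $V_{00}=0$ and, for $1\leq i<l$, $V_{ii}=\CC e_i$, $\dim V_{il}=a$ and $\dim V_{0i}=b$. For $(\BB_n)^r$ we have $a=0$ and $b=n-1$. If $v\leq u$ have ranks $j$ and $k$, then
\begin{equation}\label{eq:dim}
\dim_\CC\big(V_1(u)\cap V_1(v)\big)=jm_k,\qquad m_k=a(r-k)+b.
\end{equation}
In the polar coordinates $z=g\sum s_ie_i$, $g\in K$, Lebesgue measure is proportional to
\begin{equation}\label{eq:polar}
\prod_i s_i^{2b+1}\prod_{i<l}(s_i^2-s_l^2)^a\,ds\,dg.
\end{equation}

For $u\in\cM_k$, the domain $\Omega_0(u)=\Omega\cap V_0(u)$ has rank $r-k$ and the same multiplicities. The \emph{faces} $u+\Omega_0(u)$ partition $\oO$. We denote by $[\xi]$ the tripotent whose face contains $\xi$. For $v\in\cM_j$, let
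$$h_v(z)=j-\Ree\ip zv.$$
This function is nonnegative on $\oO$, and for $\xi\in\oO$,
$$h_v(\xi)=0\iff \xi\in v+\overline{\Omega_0(v)}\iff v\leq[\xi].$$
Ky Fan's inequality, a case of Kostant's convexity theorem \cite{Kos}, states that $\rho_1(z)+\dots+\rho_j(z)=\min_{v\in\cM_j}h_v(z)$. In particular each $\rho_j$ is Lipschitz.

Let $\Delta(z,w)$ be the generic norm. It is a polynomial of degree at most $r$ in $z$, and $\Delta(z):=\Delta(z,z)=\prod(1-s_i^2)$. For $\beta>-1$, $A^2_\beta(\Omega)$ is the space of holomorphic functions in $L^2(\mu_\beta)$, where $d\mu_\beta=\Delta(z)^\beta dz$. Its reproducing kernel is a multiple of $\Delta(z,w)^{-\nu}$, where
$$\nu=\beta+p,\qquad p=2+a(r-1)+b.$$

\subsection{Geometric lemmas}
Let $u\in\cM_k$ and $T(u)=iA(u)\oplus V_1(u)$, which is the tangent space of $\cM_k$ at $u$. For $x=x_2+x_1$ in this sum, we put $\tilde x=x_2/2+2x_1$ and
$$\Theta_xz=\{\tilde x,u,z\}-\{u,\tilde x,z\},\qquad\kappa_u(x)=\exp\Theta_x\in K.$$
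By the Peirce rules, for $y\in A(u)$ and $\zeta\in V_0(u)$,
\begin{equation}\label{eq:theta}
\Theta_x(u-y+\zeta)=\{x_2,u,u-y\}+2\{x_1,u,u-y\}-2\{u,x_1,\zeta\}\in T(u).
\end{equation}
In particular $\Theta_xu=x$, so that $x\mapsto\kappa_u(x)u$ is a chart of $\cM_k$ at $u$. We think of $x$ as the angular variable, of $y$ as the radial variable, and of $\zeta$ as the variable along the face.

\begin{lemma}\label{lem:jac}
Let $y\geq0$, $\zeta\in\Omega_0(u)$ and $\|y\|<1-\|\zeta\|$. Then $x\mapsto\Theta_x(u-y+\zeta)$ is a bijection of $T(u)$. For $|x|\leq1$, the Jacobian of $(x,y,\zeta)\mapsto\kappa_u(x)(u-y+\zeta)$ is $\lesssim\Delta(\zeta)^{ak}$.
\end{lemma}
\begin{proof}
Write $z=u-y+\zeta=\sum s_ie_i$ with $u=e_1+\dots+e_k$. On $iA(u)$, the map \eqref{eq:theta} is the multiplication by $u-y$. On $V_{0i}$, $1\leq i\leq k$, it is the multiplication by $s_i$. On $V_{il}$, $1\leq i\leq k<l$, it is $x\mapsto s_ix-s_l\bar x$, where $\bar x=2\{e_i,x,e_l\}$ is a conjugation. This block has determinant $(s_i^2-s_l^2)^a\in(0,(1-s_l^2)^a]$. This proves both claims at $x=0$.

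At a general $x$, the differential is $\kappa_u(x)(Xz-\dot y+\dot\zeta)$, where $X=\kappa_u(x)^{-1}d\kappa_u(x)\dot x$ belongs to the Lie algebra of $K$. The derivation $X-\Theta_{Xu}$ annihilates $u$, hence preserves $A(u)\oplus V_0(u)$. So the Jacobian is the one at $x=0$, multiplied by the bounded factor $|\det(\dot x\mapsto Xu)|$.
\end{proof}

\begin{lemma}\label{lem:harnack}
\begin{enumerate}[(a)]
\item For every tripotent $v$ and every $z\in\oO$, $|P_1(v)z|^2\lesssim h_v(z)$.
\item If $h\geq0$ is pluriharmonic on $\Omega$, then $h(z^{[j]})\leq2h(z)/\rho_{j+1}(z)$ for $z\in\Omega$ and $0\leq j\leq r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $x\in V_1(v)$ with $|x|\leq1$, we have $0\leq h_{\kappa_v(x)v}(z)\leq h_v(z)-\Ree\ip zx+C|x|^2$. Take $x=P_1(v)z/(2C)$ with $C$ large.

(b) We may assume $z\neq z^{[j]}$. Apply Harnack's inequality to $\lambda\mapsto h(z^{[j]}+\lambda(z-z^{[j]}))$ on the disc $|\lambda|<1/s_{j+1}$.
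\end{proof}

The next lemma is a variant of a slicing argument of Kosi\'nski \cite{Ko}. The point is that the relative error $\veps$ need not be small compared with the ratios $t_i/t_l$.

\begin{lemma}\label{lem:slice}
Let $f_1,\dots,f_n$ be linear forms on $\RR^n$ of norm at most $C_0$, such that $|q|\leq C_0\max_i|f_i(q)|$ for all $q$. Let $\veps\leq1/(2C_0)$ and let $F$ be a Borel set such that
$$|f_i(q-q')|\leq t_i+\veps|q-q'|\qquad(q,q'\in F,\ 1\leq i\leq n).$$
Then the Lebesgue measure of $F$ satisfies $|F|\leq C(n,C_0)\,t_1\cdots t_n$.
\end{lemma}
\begin{proof}
Assume $t_1\leq\dots\leq t_n$ and use the $f_i$ as coordinates. If $q,q'\in F$ have the same coordinates of index larger than $i$, then $|q-q'|\leq C_0(t_i+\veps|q-q'|)$, whence $|q-q'|\leq2C_0t_i$. So, once these coordinates are fixed, $f_i$ ranges in an interval of length $2C_0^2t_i$. Fubini's theorem concludes.
\end{proof}

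\subsection{Carleson measures}
Let $B(w,R)$ be the ball for the Bergman distance. For fixed $R$, we have $|\Delta(z,w)|\simeq\Delta(z)\simeq\Delta(w)$ on $B(w,R)$, and
\begin{equation}\label{eq:submean}
|f(z)|^2\Delta(z)^\nu\lesssim\int_{B(z,1)}|f|^2d\mu_\beta
\end{equation}
for holomorphic $f$. Moreover, $C_\phi$ is bounded on $A^2_\beta(\Omega)$ if and only if
\begin{equation}\label{eq:carleson}
\mu_\beta\big(\phi^{-1}(B(w,1))\big)\lesssim\Delta(w)^\nu\qquad(w\in\Omega).
\end{equation}
It is compact if and only if the quotient of the two sides tends to $0$ as $w\to\partial\Omega$. See \cite{Zh} and \cite[Sections 2--4]{Ya} for these facts.

Using a frame of $w$, we define the Carleson box
$$S(w,A)=\Big\{z\in\Omega:\ |P_{il}(z-w)|\leq A\sqrt{\rho_i(w)\rho_l(w)}\ \text{ for }0\leq i\leq l\leq r\Big\}.$$
The M\"obius map sending $0$ to $w$ is $x\mapsto w+\mathcal B_w^{1/2}x^{-w}$. Here the Bergman operator $\mathcal B_w$ acts on $V_{il}$ as $(1-s_i^2)(1-s_l^2)$, with $s_0=0$. The quasi-inverse $x^{-w}$ is continuous on $\Omega\times\oO$, holomorphic in $x$ and tangent to the identity at $x=0$. Hence there are constants $c>0$ and $A_R$ such that
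\begin{equation}\label{eq:box}
S(w,c)\subset B(w,1),\qquad B(w,R)\subset S(w,A_R),
\end{equation}
and, $c$ being small, $S(w,c)$ contains every point of $V$ which satisfies its defining inequalities. Since $\Delta(\cdot,w)$ has degree at most $r$, it follows that $|\Delta(z,w)|\leq C(A)\Delta(w)$ on $S(w,A)$.

\begin{lemma}\label{lem:test}
Assume that $C_\phi$ is bounded on $A^2_\beta(\Omega)$ and let $A,N_0\geq1$. There is $C$ such that, for all $w\in\Omega$,
$$\mu_\beta\big(\phi^{-1}(S(w,A))\big)\leq C\Delta(w)^\nu\quad\text{and}\quad\sum_n\Delta(z_n)^\nu\leq C\Delta(w)^\nu$$
whenever $\phi(z_n)\in S(w,A)$ for all $n$ and no point lies in more than $N_0$ of the balls $B(z_n,1)$.
\end{lemma}
\begin{proof}
The function $f=\Delta(\cdot,w)^{-\nu}$ has squared norm $\simeq\Delta(w)^{-\nu}$, and $|f|\gtrsim\Delta(w)^{-\nu}$ on $S(w,A)$. This gives the first bound. For the second one, apply \eqref{eq:submean} to $f\circ\phi$.
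\end{proof}

\subsection{The symbol along a face}
For a tripotent $u$, we set
$$u^\phi=[\phi(u)],\qquad L_u=P_2(u^\phi)\,\phi'(u)|_{V_2(u)}:\ V_2(u)\to V_2(u^\phi).$$
The following lemma extends the Julia--Carath\'eodory lemma of \cite[Lemma 2.1]{BD}.

\begin{lemma}\label{lem:JC}
The map $L_u$ sends $A(u)$ into $A(u^\phi)$. For every $\xi\in u+\overline{\Omega_0(u)}$,
$$\phi(\xi)\in u^\phi+\overline{\Omega_0(u^\phi)}\quad\text{and}\quad P_2(u^\phi)\phi'(\xi)=L_uP_2(u).$$
In particular, $v\leq u$ implies $v^\phi\leq u^\phi$.
\end{lemma}
\begin{proof}
Let $c\leq u^\phi$. On the face of $u$, the function $h_c\circ\phi$ is pluriharmonic, being a uniform limit of dilates. It is nonnegative and vanishes at $u$, so it vanishes on the face. Taking $c=u^\phi$ gives the claim on $\phi(\xi)$.

Let $\xi$ be in the open face, $x\in T(u)$ and $\zeta\in V_0(u)$. The curve $t\mapsto\kappa_u(tx)(\xi+t\zeta)$ stays in $\oO$ for small real $t$, and $h_c\circ\phi$ is minimal at $t=0$. By Lemma \ref{lem:jac}, the velocities of these curves fill $T(u)\oplus V_0(u)$, so $\Ree\ip{\phi'(\xi)\,\cdot}c$ vanishes there. By complex linearity, $\ip{\phi'(\xi)\,\cdot}c$ is zero on $V_1(u)\oplus V_0(u)$ and real on $A(u)$. For $y\in A(u)$, the function $\xi\mapsto\ip{\phi'(\xi)y}c$ is thus holomorphic and real on the face, hence constant. We conclude because the idempotents $c$ span $A(u^\phi)$ and $\phi'$ is continuous.
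\end{proof}

\begin{lemma}\label{lem:radial}
Assume that $\rk u^\phi\leq\rk u$ for all tripotents $u$. Then $\rho_j(z)\lesssim h_v(\phi(z))$ for all $z\in\Omega$, $1\leq j\leq r$ and $v\in\cM_j$.
\end{lemma}
\begin{proof}
Otherwise $h_{v_n}(\phi(z_n))/\rho_j(z_n)\to0$ for some $z_n\in\Omega$ and $v_n\in\cM_j$. By Lemma \ref{lem:harnack}(b), $h_{v_n}(\phi(z_n^{[j-1]}))\to0$. Passing to a subsequence, we get $v\in\cM_j$ and $\xi\in\oO$ such that $h_v(\phi(\xi))=0$ and $u=[\xi]$ has rank less than $j$. By the minimum principle on the face of $u$, $h_v(\phi(u))=0$. Hence $v\leq u^\phi$, a contradiction.
\end{proof}

\section{A characterization of continuity and applications}

\subsection{Statement}
For $1\leq k\leq r$, let $\cR_k=\{u\in\cM_k:\ \rk u^\phi=k\}$, and let $\cR=\bigcup_k\cR_k$.

\begin{theorem}\label{thm:main}
Let $\phi$ be a symbol and consider the following conditions.
\begin{enumerate}
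\item[(W1)] For every tripotent $u$, $\rk u^\phi\leq\rk u$.
\item[(W2)] For every $u\in\cR$, $L_u$ is invertible.
\item[(W3)] For all $u,v\in\cR$ with $v\leq u$ and all nonzero $x\in V_1(u)\cap V_1(v)$,
$$\big|\ip{\phi''(u)(x,x)}{v^\phi}\big|<2\ip{\phi'(u)\{x,x,u\}}{v^\phi}.$$
\end{enumerate}
If $C_\phi$ is bounded on $A^2_\beta(\Omega)$ for some $\beta>-1$, then {\rm(W1)--(W3)} hold. Conversely, if {\rm(W1)--(W3)} hold, then $C_\phi$ is bounded on $A^2_\beta(\Omega)$ for every admissible $\beta$.
\end{theorem}

The right-hand side in (W3) is real by Lemma \ref{lem:JC}. On the ball, $u=v$ and $2\{x,x,u\}=|x|^2u$, so (W3) is Wogen's inequality. On the polydisc, (W3) is empty.

We shall use (W3) through a real quadratic form. For $v\leq u$ and $x\in V_1(u)$, let
$$G_{u,v}(x)=\frac{d^2}{dt^2}\Big|_{t=0}h_{v^\phi}\big(\phi(\kappa_u(tx)u)\big).$$
It is nonnegative, because the function being differentiated is nonnegative and vanishes at $t=0$. We have $\Theta_x^2u=2\{x,u,x\}-2\{x,x,u\}$, and $\{x,u,x\}\in V_0(u)$. Lemma \ref{lem:JC} therefore gives
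$$G_{u,v}(x)=2\ip{\phi'(u)\{x,x,u\}}{v^\phi}-\Ree\ip{\phi''(u)(x,x)}{v^\phi}.$$
Replacing $x$ by $e^{i\theta}x$, we see that (W3) holds for the pair $(u,v)$ if and only if $G_{u,v}$ is positive definite on $V_1(u)\cap V_1(v)$.

\subsection{The conditions are necessary}
Assume that $C_\phi$ is bounded on $A^2_\beta(\Omega)$.

\smallskip\noindent\emph{Proof of {\rm(W1)}.} Let $z=(1-t)u$. Then $\Delta(z)\simeq t^{\rk u}$. Since $\phi$ and the $\rho_j$ are Lipschitz, $\Delta(\phi(z))\lesssim t^{\rk u^\phi}$. Lemma \ref{lem:test} gives $\Delta(z)\lesssim\Delta(\phi(z))$, and we let $t\to0$.

\smallskip\noindent\emph{Proof of {\rm(W2)}.} Let $u\in\cR_k$ and assume that $L_u$ is not invertible. Its source and target have the same dimension, and it maps $A(u)$ into $A(u^\phi)$. So $L_ux=0$ for some nonzero $x\in iA(u)$. Fix $N$ and set
$$w=\phi(u)-tu^\phi,\qquad z_n=(1-t)\kappa_u(ntx)u\quad(1\leq n\leq N).$$
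As $t\to0$,
$$\phi(z_n)-w=t\big(u^\phi-\phi'(u)u+n\phi'(u)x\big)+o(t).$$
The $V_2(u^\phi)$-component of the right-hand side is $t(u^\phi-L_uu)+o(t)$, and the other components are $o(\sqrt t)$. Hence, for small $t$, $\phi(z_n)\in S(w,A)$ with $A$ independent of $N$.

If $B(z_n,1)$ meets $B(z_{n'},1)$, then by \eqref{eq:box} the component of $z_{n'}-z_n$ in $V_2(\kappa_u(ntx)u)$ is $\lesssim t$. Since $(z_{n'}-z_n)/t\to(n'-n)x$, this forces $|n-n'|\lesssim1$ for small $t$. Finally $\Delta(z_n)\simeq\Delta(w)\simeq t^k$. Lemma \ref{lem:test} gives $N\lesssim1$, a contradiction.

\smallskip\noindent\emph{Proof of {\rm(W3)}.} Let $u\in\cR_k$ and $v\in\cR_j$ with $v\leq u$, and write $v'=v^\phi$. Assume that $G_{u,v}(x)=0$ for some nonzero $x\in V_1(u)\cap V_1(v)$. The curve $\gamma(\sigma)=\phi(\kappa_u(\sigma x)u)$ then satisfies $h_{v'}(\gamma(\sigma))=o(\sigma^2)$. By Lemma \ref{lem:harnack}(a),
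\begin{equation}\label{eq:P1}
P_1(v')\phi'(u)x=0.
\end{equation}
For $c\leq v'$ we have $0\leq h_c\leq h_{v'}$, so that $\Ree\ip{\gamma''(0)}c=0$. Thus $P_2(v')\gamma''(0)\in iA(v')$. By (W2) at $v$, there is $x_2\in iA(v)\subset iA(u)$ such that $2L_vx_2=-P_2(v')\gamma''(0)$.

We now test the operator at two scales $t\ll\tau\ll1$. Set
$$\xi_\tau=u-\tau(u-v),\qquad g(\sigma)=\kappa_u(\sigma x+\sigma^2x_2),\qquad\psi_\tau(\sigma)=\phi(g(\sigma)\xi_\tau).$$
As $x\in V_0(u-v)$, formula \eqref{eq:theta} gives $\Theta_x\xi_\tau=x$, so $\psi_\tau'(0)=\phi'(\xi_\tau)x$. Moreover $\psi_0''(0)=\gamma''(0)+2\phi'(u)x_2$. Lemma \ref{lem:JC} at $v$, together with \eqref{eq:P1}, yields
\begin{equation}\label{eq:psi}
P_2(v')\psi_\tau'(0)=0,\qquad|P_1(v')\psi_\tau'(0)|\lesssim\tau,\qquad\lim_{\tau\to0}P_2(v')\psi_\tau''(0)=0.
\end{equation}
Given $N$, we fix $\tau\in(0,1/2)$ so small that $N^2\tau\leq1$ and $N^2|P_2(v')\psi_\tau''(0)|\leq1$.

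By Lemma \ref{lem:JC}, $\phi(\xi_\tau)=v'+\zeta_\tau$ with $\zeta_\tau\in V_0(v')$. The map $\lambda\mapsto P_0(v')\phi(v+\lambda(u-v))$ sends the disc into $\overline{\Omega_0(v')}$ and sends $0$ into $\Omega_0(v')$. Harnack's inequality, applied to its compositions with the functions $h_e$, $e\in\cM_1$, gives $1-\|\zeta_\tau\|\gtrsim\tau$. For small $t>0$, let
$$w=\phi(\xi_\tau)-tv',\qquad\sigma_n=n\sqrt t,\qquad z_n=g(\sigma_n)(\xi_\tau-tv)\quad(1\leq n\leq N).$$
Then $\rho_i(w)=t$ for $1\leq i\leq j$ and $\rho_i(w)\gtrsim\tau$ for $i>j$. Since $|w-\phi(u)|\lesssim\tau$, we also have $\rho_i(w)\lesssim\tau$ for $1\leq i\leq k$. Therefore $\Delta(w)\lesssim t^j\tau^{k-j}\simeq\Delta(z_n)$.

Next, $\phi(z_n)-w=\psi_\tau(\sigma_n)-\psi_\tau(0)+O(t)$, where the constant does not depend on $N$ or $\tau$. By Taylor's formula and \eqref{eq:psi}, for $t$ small enough, the components of $\phi(z_n)-w$ in $V_2(v')$, $V_1(v')$ and $V_0(v')$ are respectively $\lesssim t$, $\lesssim\sqrt{t\tau}$ and $\lesssim\tau$. So $\phi(z_n)\in S(w,A)$, with $A$ independent of $N$.

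If $B(z_n,1)$ meets $B(z_{n'},1)$, the component of $z_{n'}-z_n$ in $V_1(g(\sigma_n)v)$ is $\lesssim\sqrt t$. As $(z_{n'}-z_n)/\sqrt t\to(n'-n)x\in V_1(v)$, we get $|n-n'|\lesssim1$. Lemma \ref{lem:test} again gives the contradiction $N\lesssim1$. \qed

\subsection{A local volume estimate}
We now assume (W1)--(W3) and fix an admissible $\beta$. For $w\in\Omega$, we write
$$w=\sum_i(1-\delta_i)\tilde e_i\quad(\delta_1\leq\dots\leq\delta_r),\qquad v_j=\tilde e_1+\dots+\tilde e_j,\qquad E=\phi^{-1}(B(w,1)).$$
By \eqref{eq:box} and Lemma \ref{lem:radial}, every $z=\sum s_ie_i\in E$ satisfies
\begin{equation}\label{eq:rho}
\rho_j(z)\lesssim h_{v_j}(\phi(z))\lesssim\delta_j\qquad(1\leq j\leq r).
\end{equation}
Let $M$ be a large parameter. We say that $j\in\{1,\dots,r\}$ is a \emph{gap} of $z\in E$ if $\rho_{j+1}(z)\geq M\delta_j$. In that case $|z^{[j]}-(e_1+\dots+e_j)|\lesssim\delta_j\leq1/M$, and Lemma \ref{lem:harnack}(b) gives
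\begin{equation}\label{eq:gap}
h_{v_j}\big(\phi(e_1+\dots+e_j)\big)\lesssim1/M,
\end{equation}
with a constant independent of $M$.

By (W1), the compact set $\{(c,c')\in\cM_j\times\cM_j:\ h_{c'}(\phi(c))=0\}$ is the graph of $c\mapsto c^\phi$ on $\cR_j$. So $\cR_j$ is compact and this map is continuous. Moreover, any pair $(c,c')$ for which $h_{c'}(\phi(c))$ is small lies close to the graph.

\begin{proposition}\label{prop:local}
Let $u\in\cR_k$ and $m=m_k$. There exist $\veps\in(0,1)$ and $M_0$ such that the following holds for each $M\geq M_0$. Let $w\in\Omega$ and $\zeta\in\Omega_0(u)$ satisfy $\tau:=1-\|\zeta\|\geq M\delta_k$, and let
$$F=\big\{(x,y)\in T(u)\times A(u):\ |x|<\veps,\ y\geq0,\ \|y\|<\tau,\ \kappa_u(x)(u-y+\zeta)\in E\big\}.$$
Then, with a constant independent of $w$ and $\zeta$,
$$\int_F(\det y)^\beta\,dx\,dy\lesssim\tau^{-km}\prod_{i\leq k}\delta_i^\nu.$$
\end{proposition}

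\begin{proof}
We denote by $\eta$ any positive quantity which tends to $0$ with $\veps+1/M$, uniformly in all other variables except $u$. In Steps 1 to 3, the constants do not depend on $\veps$ or $M$. We write $x=i\theta+x_1$ with $\theta\in A(u)$, and $q=(x_1,\theta,y)$. For two points $q,q'$, we put $\dot q=q'-q=(\dot x_1,\dot\theta,\dot y)$.

\smallskip\noindent\emph{Step 1: localization.} If $q\in F$ and $z=\kappa_u(x)(u-y+\zeta)$, then the eigenvalues of $y$ are $\rho_1(z),\dots,\rho_k(z)$, and $\rho_{k+1}(z)=\tau$. By \eqref{eq:rho}, $F$ is contained in a convex set
$$Q=\{|x|<\veps,\ y\geq0,\ \|y\|\leq C/M\}.$$
Splitting $F$ into at most $2^k$ parts, we may assume that all these $z$ have the same set $J$ of gaps in $\{1,\dots,k\}$, and that $F\neq\varnothing$. Note that $k\in J$.

Let $j\in J$. The tripotent $e_1+\dots+e_j$ attached to $z$ is $\kappa_u(x)c$ for some $c\leq u$, so \eqref{eq:gap} gives $h_{v_j}(\phi(c))\leq\eta$. By compactness, there is $c_j\in\cR_j$ such that
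\begin{equation}\label{eq:near}
c_j\leq u,\qquad|v_j-c_j^\phi|\leq\eta.
\end{equation}
We fix one such $c_j$ for the whole of $F$. Of course $c_k=u$.

\smallskip\noindent\emph{Step 2: the directions of $V_2(u)$.} Let $\Phi(q)=\phi(\kappa_u(x)(u-y+\zeta))$. By \eqref{eq:theta} and Lemma \ref{lem:JC}, whatever $\zeta$ is,
$$P_2(u^\phi)\,d\Phi(0)\,q=L_u(i\theta-y).$$
Also $\|d\Phi-d\Phi(0)\|\leq\eta$ on $Q$. Choose an orthonormal basis $(f_\alpha)$ of $A(v_k)$ such that each $f_\alpha$ lies in a joint Peirce space $V_{il}$ of the frame $(\tilde e_i)$, and put $t_\alpha=\sqrt{\delta_i\delta_l}$. Define
$$\ell_\alpha(y)=\Ree\ip{L_uy}{f_\alpha},\qquad y\in A(u).$$
By \eqref{eq:near}, $A(v_k)$ is $\eta$-close to $A(u^\phi)$. By (W2), the matrix of the forms $\ell_\alpha$ and its inverse are then bounded in terms of $u$ only. Furthermore, for $q,q'\in F$,
$$\ip{\Phi(q')-\Phi(q)}{f_\alpha}=i\ell_\alpha(\dot\theta)-\ell_\alpha(\dot y)+O(\eta|\dot q|).$$
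The left-hand side is $O(t_\alpha)$ by \eqref{eq:box}. Hence
\begin{equation}\label{eq:lin}
|\ell_\alpha(\dot\theta)|+|\ell_\alpha(\dot y)|\lesssim t_\alpha+\eta|\dot q|,\qquad\text{and}\qquad\prod_\alpha t_\alpha^2=\prod_{i\leq k}\delta_i^{2+a(k-1)}.
\end{equation}

\smallskip\noindent\emph{Step 3: the directions of $V_1(u)$.} This step is void if $m=0$. For $j\in J$, consider
$$H(q)=h_{v_j}\big(\phi(\kappa_u(x)(u-y))\big),$$
a nonnegative $\mathcal C^2$ function on $Q$. For $q\in F$ we have $\kappa_u(x)(u-y)=z^{[k]}$, so Lemma \ref{lem:harnack}(b) and \eqref{eq:rho} give $H(q)\lesssim\delta_j/\tau$. Let $q,q'\in F$. By \eqref{eq:near} and the uniform continuity of $\phi''$, the second derivative of $s\mapsto H(q+s\dot q)$ on $[0,1]$ is at least
$$\omega=G_{u,c_j}(\dot x_1)-\eta|\dot q|^2-C|\dot q|\big(|\dot\theta|+|\dot y|\big).$$
Since $H$ is nonnegative at the midpoint,
$$\omega/4\leq H(q)+H(q')-2H\big(\tfrac{q+q'}2\big)\lesssim\delta_j/\tau.$$
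The form $G_{u,c_j}$ is nonnegative on $V_1(u)$. By (W3) and \eqref{eq:dim}, its $2jm$ largest eigenvalues are positive. They are bounded below in terms of $u$, because $\{c\in\cR_j:c\leq u\}$ is compact. Let $W_j$ be a real subspace of dimension $2jm$ spanned by corresponding eigenvectors. We obtain
\begin{equation}\label{eq:quad}
|P_{W_j}\dot x_1|^2\lesssim\delta_j/\tau+\eta|\dot q|^2+|\dot q|\big(|\dot\theta|+|\dot y|\big).
\end{equation}

\smallskip\noindent\emph{Step 4: the volume of $F$.} For $i\leq k$, let $i^*=\min\{j\in J:j\geq i\}$. We choose inductively, for $i=1,\dots,k$, a set of $2m$ orthonormal vectors of $W_{i^*}$ orthogonal to all the vectors chosen before. This is possible since $\dim W_{i^*}\geq2im$. We get an orthonormal basis of the real space $V_1(u)$.

Let $\Lambda\geq1$ and $|q|_\Lambda^2=|x_1|^2+\Lambda^2|\theta|^2+\Lambda^2|y|^2$. Consider the coordinates of $x_1$ in this basis, together with the forms $\Lambda\ell_\alpha(\theta)$ and $\Lambda\ell_\alpha(y)$. For the norm $|\cdot|_\Lambda$, they satisfy the first assumption of Lemma \ref{lem:slice}, with $C_0$ depending only on $u$. By \eqref{eq:lin} and \eqref{eq:quad}, each of these forms $f$ satisfies
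$$|f(\dot q)|\leq C\Lambda t_f+C\Big(\Lambda\eta+\sqrt{\eta+1/\Lambda}\Big)|\dot q|_\Lambda,$$
where $t_f$ is the corresponding $t_\alpha$ or $\sqrt{\delta_{i^*}/\tau}$. We choose $\Lambda$ large, then $\veps$ small and $M_0$ large, so that Lemma \ref{lem:slice} applies. Since $2+a(k-1)+m=p$, it gives
\begin{equation}\label{eq:vol}
|F|\lesssim\tau^{-km}\prod_{i\leq k}\delta_i^p\ \prod_{i\leq k}\Big(\frac{\delta_{i^*}}{\delta_i}\Big)^m.
\end{equation}
From now on, the constants may depend on $M$.

\smallskip\noindent\emph{Step 5: the weight, when $r\geq3$.} Since $(k-1)(r-k)\leq(r-1)(r-2)/2$, we have $\beta\geq\beta_\Omega\geq(k-1)m\geq0$. If $j<k$ is not a gap, then $\rho_{j+1}(z)\lesssim\delta_j$. Let $\Pi$ be the product of the ratios $\delta_{j+1}/\delta_j\geq1$ over these $j$. Then
$$\det y\lesssim\Pi^{-1}\prod_{i\leq k}\delta_i\quad\text{on }F,\qquad\prod_{i\leq k}\frac{\delta_{i^*}}{\delta_i}\leq\Pi^{k-1}.$$
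The proposition follows from \eqref{eq:vol}.

\smallskip\noindent\emph{Step 6: the weight, when $r\leq2$.} Now $\beta$ may be negative, and we refine \eqref{eq:vol}. Suppose first that $k=1$, so that $y$ is a scalar. On the part of $F$ where $y\leq t$, we may replace $\delta_1$ by $t$ in the bound for $\dot y$. This multiplies \eqref{eq:vol} by $t/\delta_1$. We conclude by summing over the dyadic $t\lesssim\delta_1$, since $\beta>-1$.

Suppose next that $k=r=2$, so that $\tau=1$ and $m=b$. Consider the part of $F$ where $\rho_1(z)\leq t_1$ and $\rho_2(z)\leq t_2$. Let $c(y)$ be the minimal idempotent carrying the smallest eigenvalue of $y$. After a further splitting into boundedly many pieces, $c(y)$ stays $\eta$-close to a fixed minimal idempotent $c$. We have $\ip{y-y'}{c(y)}\leq t_1$, and symmetrically with $y$ and $y'$ exchanged. Hence
$$|\ip{\dot y}c|\leq t_1+\eta|\dot y|.$$
The form $\ip\cdot c$ can replace one of the $\ell_\alpha$ in the system of forms in $y$, with $C_0$ still depending only on $u$. The $a+2$ forms $\ell_\alpha$ come with the bounds $\delta_1$, $\sqrt{\delta_1\delta_2}$ ($a$ times) and $\delta_2$. Each of them also admits the bound $Ct_2$, as $|\dot y|\lesssim t_2$. Whichever form is removed, the product of the bounds for the new system is $\lesssim t_1t_2(\delta_1\delta_2)^{a/2}$. So Step 4 gives \eqref{eq:vol} with the extra factor $t_1t_2/(\delta_1\delta_2)$.

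We sum over the dyadic $t_1\lesssim\delta_1$ and $t_2\lesssim\delta_2$. If $1\in J$, we get $\int_F(\det y)^\beta\lesssim(\delta_1\delta_2)^\nu$. If $1\notin J$, only the values $t_2\lesssim\delta_1$ occur, and we get $(\delta_1\delta_2)^\nu(\delta_1/\delta_2)^{\beta+1-b}$. This is enough, because $\beta>\beta_\Omega=b-1$.
\end{proof}

\subsection{The conditions are sufficient}
For each $k$, we cover $\cR_k$ by finitely many of the sets $\{\kappa_u(x)u:|x|<\veps\}$ given by Proposition \ref{prop:local}. We fix $M$ larger than the corresponding constants $M_0$. By \eqref{eq:rho} and \eqref{eq:gap}, we may also take $M$ so large that, whenever $k$ is a gap of $z\in E$, we have $\rho_k(z)<\rho_{k+1}(z)$ and $e_1+\dots+e_k$ lies in one of these sets. Then $z=\kappa_u(x)(u-y+\zeta)$ with $(x,y)\in F$, for one of finitely many $u$.

Let $E_k$ be the set of $z\in E$ whose largest gap is $k$, and let $E_0$ be the set of those without a gap. To get \eqref{eq:carleson}, we prove that $\mu_\beta(E_k)\lesssim\Delta(w)^\nu$ for each $k$. For $k=r$, this follows at once from Lemma \ref{lem:jac} and Proposition \ref{prop:local}.

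Let $k<r$ and $E_k\neq\varnothing$. Then $\delta_r>1/M$, and on $E_k$,
\begin{equation}\label{eq:coarse}
\rho_{k+1}\lesssim\delta_{k+1},\qquad\rho_{l+1}\lesssim\delta_l\quad(k<l<r).
\end{equation}
Put $\gamma=\beta+1+ak-km_k$ and
$$I_k=\int\rho_{k+1}^{\gamma-1}\prod_{k<l<r}\rho_{l+1}^{\beta+al}\,d\rho,$$
where the integral is taken over the positive $\rho_{k+1},\dots,\rho_r$ satisfying \eqref{eq:coarse}.

Suppose that $k\geq1$. We have $\Delta(z)\simeq\det(y)\Delta(\zeta)$. We apply Lemma \ref{lem:jac} and Proposition \ref{prop:local}, and then integrate $\tau^{-km_k}\Delta(\zeta)^{\beta+ak}$ over $\zeta$. In the polar coordinates \eqref{eq:polar} of $\Omega_0(u)$, the density is $\lesssim\prod_{l>k}\rho_l^{a(l-k-1)}$. Therefore
\begin{equation}\label{eq:Ek}
\mu_\beta(E_k)\lesssim I_k\prod_{i\leq k}\delta_i^\nu.
\end{equation}

For $k=0$, we gain a factor from the rotations. Fix $z\in\Omega$ and let $g(\lambda)=1+\delta_1-\ip{\phi(\lambda z)}{\tilde e_1}$. Then $\Ree g\geq\delta_1$ on the closed disc and $|g(0)|\gtrsim1$. So $\Ree(1/g)$ is positive and has bounded mean on the circle. If $\lambda z\in E$, then $|g(\lambda)|\lesssim\delta_1$ by \eqref{eq:box}, so that $\Ree(1/g(\lambda))\gtrsim1/\delta_1$. Hence $\{\theta:e^{i\theta}z\in E\}$ has measure $\lesssim\delta_1$. As \eqref{eq:coarse} is invariant under rotations, \eqref{eq:polar} gives
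\begin{equation}\label{eq:E0}
\mu_\beta(E_0)\lesssim\delta_1I_0.
\end{equation}

It remains to estimate $I_k$ for $0\leq k<r$. Put $d_l=p-1-al$, so that $d_l\geq1$ for $l<r$ and $\beta+1+al=\nu-d_l$. From \eqref{eq:threshold} we compute
$$\gamma-\sum_{k<l<r}d_l=\beta-\beta_\Omega+k-1+a\,\frac{k(k-1)}2=:\gamma'.$$
In particular $\gamma\geq\beta-\beta_\Omega+r-2$, which is positive since $\beta$ is admissible. So $I_k$ converges. Using $\delta_l\geq\delta_{k+1}$ for $l>k$ and $\delta_r\simeq1$, we find
$$I_k\lesssim\delta_{k+1}^\gamma\prod_{k<l<r}\delta_l^{\nu-d_l}\lesssim\delta_{k+1}^{\gamma'}\prod_{l>k}\delta_l^\nu.$$
If $k\geq1$, then $\gamma'\geq0$, and \eqref{eq:Ek} gives $\mu_\beta(E_k)\lesssim\Delta(w)^\nu$. If $k=0$, then \eqref{eq:E0} gives
\begin{equation}\label{eq:gain}
\mu_\beta(E_0)\lesssim\delta_1^{\beta-\beta_\Omega}\Delta(w)^\nu.
\end{equation}
This completes the proof of Theorem \ref{thm:main}. \qed

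\subsection{Applications}
The Lie balls are the Cartan domains with $r=2$ and $b=0$. They include the ball of $2\times2$ matrices. Their Shilov boundary is $\cM_2$.

\begin{corollary}\label{cor:lie}
Let $\Omega$ be a Lie ball, let $\phi$ be a symbol and let $\beta>-1$. Then $C_\phi$ is bounded on $A^2_\beta(\Omega)$ if and only if the following conditions hold.
\begin{enumerate}[(a)]
\item $\phi(\cM_1)\cap\cM_2=\varnothing$.
\item $\phi'(u)$ is invertible whenever $u\in\cM_2$ and $\phi(u)\in\cM_2$.
\item If $u\in\cM_1$ and $\phi(u)\in\partial\Omega$, then for all nonzero $x\in V_1(u)$,
$$\big|\ip{\phi''(u)(x,x)}{u^\phi}\big|<\ip{\phi'(u)u}{u^\phi}\,|x|^2.$$
\end{enumerate}
\end{corollary}
\begin{proof}
Every $\beta>-1$ is admissible, and (a) is (W1). If $u\in\cM_2$, then $V=V_2(u)$, so (W3) is empty at $u$ and (W2) is (b). If $u\in\cR_1$, then (W2) holds by Hopf's lemma applied to $\lambda\mapsto h_{u^\phi}(\phi(\lambda u))$. Finally, $2\{x,x,u\}=|x|^2u$ for $u\in\cM_1$ and $x\in V_1(u)$, so (W3) is (c).
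\end{proof}

The next corollary was proved for the bidisc in \cite{CCS} and for the polydisc in \cite{Do}.

\begin{corollary}\label{cor:compact}
Let $\phi$ be a symbol and let $\beta>\max(-1,\beta_\Omega)$. Then $C_\phi$ is compact on $A^2_\beta(\Omega)$ if and only if $\rk u^\phi<\rk u$ for every nonzero tripotent $u$.
\end{corollary}
\begin{proof}
If the condition holds, then $\cR=\varnothing$, so that $E=E_0$ and \eqref{eq:gain} gives compactness. Conversely, if $C_\phi$ is compact, we apply $C_\phi^*$ to the normalized reproducing kernels. We get $\Delta(z)/\Delta(\phi(z))\to0$ as $z\to\partial\Omega$. At $z=(1-t)u$, this quotient is $\gtrsim t^{\rk u-\rk u^\phi}$.
\end{proof}

\begin{remark}
The Carleson conditions do not depend on the exponent \cite{Ya}. Hence all these results also hold on $A^q_\beta(\Omega)$ for $0<q<\infty$.
\end{remark}

\section{Derivatives are not enough below the threshold}

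We now show that the restriction on $\beta$ comes from the problem and not from the proof. The construction transposes to tube domains the product symbols of \cite{Ko} and the flat perturbations of \cite[Section 4]{BD}. The \emph{contact set} of $\phi$ is $\{\xi\in\oO:\phi(\xi)\in\partial\Omega\}$.

\begin{theorem}\label{thm:sharp}
Assume that $b=0$ and $r\geq3$.
\begin{enumerate}[(a)]
\item For every $\beta\in(-1,\beta_\Omega)$, there is a polynomial symbol satisfying {\rm(W1)--(W3)} whose composition operator is unbounded on $A^2_\beta(\Omega)$.
\item For every $n\geq1$, there is $\beta_n\in(-1,\beta_\Omega)$ with the following property. For each $\beta\in[\beta_n,\beta_\Omega)$, there are two polynomial symbols with the same contact set and the same derivatives up to order $n$ on it, exactly one of which induces a bounded operator on $A^2_\beta(\Omega)$.
\end{enumerate}
\end{theorem}
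\begin{proof}
Fix a frame and put $e=e_1+\dots+e_r$ and $v=e-e_r$. Then $V=V_2(e)$ is a Jordan algebra, whose determinant satisfies $|\det z|=\prod s_i$. On the Shilov boundary $\cM_r$, the inverse $z^{-1}$ is the conjugate of $z$ with respect to $A(e)$. Let
$$\psi(z)=\frac1{2i}\Big(\ip z{e_1}\ip{z^{-1}}{e_2}-\ip{z^{-1}}{e_1}\ip z{e_2}\Big).$$
This function is homogeneous of degree $0$, and $\psi\cdot\det$ is a polynomial. On $\cM_r$, it is the imaginary part of $\ip z{e_1}\overline{\ip z{e_2}}$. So it is real analytic there, takes its values in $[-1,1]$, vanishes at $e$ and is not identically zero. As $\cM_r$ is compact and connected, there are $\theta_0,\theta_1>0$ such that its invariant probability measure $\sigma$ satisfies
$$t^{\theta_1}\lesssim\sigma(\{|\psi|\leq t\})\lesssim t^{\theta_0}\qquad(0<t<1).$$
For integers $n\geq1$ and $N>2n$, set
$$f_n=(\det)^N(1-\psi^{2n}),\qquad\phi_n=f_n\,v.$$
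The quotient $f_n/\det$ is a polynomial bounded by $1$ on $\cM_r$. Hence $|f_n|\leq|\det|$ on $\oO$, and $\phi_n$ is a symbol with contact set $\cM_r\cap\{\psi=0\}$. It maps the tripotents of rank less than $r$ to $0$, and no point to $\cM_r$. So (W1) holds and $\cR=\varnothing$.

Let $|\lambda|=1$ and $z=g\sum s_ie_i$. If $|f_n(z)-\lambda|<\delta$, then $\rho_i(z)<\delta$ for all $i$, and $|f_n(ge)-\lambda|\lesssim\delta$. Conversely, these two conditions imply $|f_n(z)-\lambda|\lesssim\delta$. Moreover $f_n(e^{it}z)=e^{iNrt}f_n(z)$, and $|f_n|=1-\psi^{2n}$ on $\cM_r$. Using \eqref{eq:polar} and averaging over the rotations, we get
$$\delta^{d+\theta_1/(2n)}\lesssim\mu_\beta(\{|f_n-\lambda|<\delta\})\lesssim\delta^{d+\theta_0/(2n)}\qquad(0<\delta<1),$$
where
$$d=1+r(\beta+1)+a\,\frac{r(r-1)}2=(r-1)\nu+\beta-\beta_\Omega.$$

For $w=(1-\delta)v$, the set $\{|f_n-1|<\delta\}$ is contained in $\phi_n^{-1}(S(w,2))$, and $\Delta(w)\simeq\delta^{r-1}$. By Lemma \ref{lem:test}, $C_{\phi_n}$ is unbounded when $\beta<\beta_\Omega-\theta_1/(2n)$. Taking $n$ large proves (a).

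On the other hand, let $w$ be such that $E=\phi_n^{-1}(B(w,1))$ is not empty. For $z\in E$ we have $1=\rho_r(\phi_n(z))\leq h_{v_r}(\phi_n(z))\lesssim\delta_r$, so $\Delta(w)\gtrsim\delta_1^{r-1}$. We also have $|1-f_n(z)\ip v{\tilde e_1}|\lesssim\delta_1$, with $|\ip v{\tilde e_1}|\leq1$. Thus $E\subset\{|f_n-\lambda|<C\delta_1\}$ for some unimodular $\lambda$. By \eqref{eq:carleson}, $C_{\phi_n}$ is bounded when $\beta\geq\beta_\Omega-\theta_0/(2n)$.

To prove (b), let $\beta_n=\max(-1/2,\beta_\Omega-\theta_0/(2n))$. Given $\beta\in[\beta_n,\beta_\Omega)$, choose $n'>n$ with $\beta<\beta_\Omega-\theta_1/(2n')$, and take $N=2n'+1$ for both symbols. Then $C_{\phi_n}$ is bounded and $C_{\phi_{n'}}$ is not, while $\phi_n-\phi_{n'}$ vanishes to order $2n$ on the common contact set.
\end{proof}

\section{Examples}

We begin with the ball of $r\times r$ matrices, $r\geq2$, for which $\beta_\Omega=r^2-2r-1$. In particular, all weights are admissible when $r=2$.

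\begin{example}
The symbols $z\mapsto z^2$ and $z\mapsto\operatorname{diag}(z_{11},\dots,z_{rr})$ induce unbounded operators on every $A^2_\beta(\Omega)$.
\end{example}
\begin{proof}
Both map the unitary matrix $u=\operatorname{diag}(1,-1,\dots,-1)$ to a unitary matrix. In both cases $\phi'(u)$ annihilates the matrix unit $E_{12}$, so (W2) fails.
\end{proof}

\begin{example}
Let $0<s\leq1$, let $\phi(z)=(1-s)z+s\,\frac{\operatorname{tr}z}r\,I$ and let $\beta$ be admissible. Then $C_\phi$ is bounded on $A^2_\beta(\Omega)$ if and only if $s<1$.
\end{example}
\begin{proof}
The contact set is $\{\lambda I:|\lambda|=1\}$ and its points are fixed. So (W1) holds and (W3) is empty. The linear map $\phi$ is invertible exactly when $s<1$.
\end{proof}

The last example shows that the pairs $v\neq u$ cannot be omitted from (W3). This has no counterpart on the ball or on the polydisc.

\begin{example}
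On $\BB_2\times\BB_2$, let
$$\phi(z,z')=\Big(\big(z_1+\tfrac12z_1'z_2^2,\,0\big),\ \big(\tfrac12(z_1+z_1'),\,0\big)\Big).$$
Then {\rm(W1)} and {\rm(W2)} hold, and {\rm(W3)} holds whenever $v=u$. However, $C_\phi$ is unbounded on every $A^2_\beta$.
\end{example}
\begin{proof}
On $\oO$, the first coordinate has modulus at most $|z_1|+\frac12(1-|z_1|^2)\leq1$, and it is unimodular only if $|z_1|=1$. It follows that (W1) holds, and that $\cR$ consists of the tripotents $v=((\lambda,0),0)$ and $u=((\lambda,0),(\lambda,0))$ with $|\lambda|=1$. The maps $L_v$ and $L_u$ are triangular and invertible. For a vector $((0,x),(0,x'))$, the inequality (W3) reads $0<|x|^2$ for the pair $(v,v)$, and $|x|^2<\frac32|x|^2+\frac12|x'|^2$ for the pair $(u,u)$. For $v\leq u$ it reads $|x|^2<|x|^2$, which is false.
\end{proof}

We leave the following points open.

\begin{question}
When $b>0$ and $r\geq2$, what is the exact range of weights for which (W1)--(W3) imply continuity?
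\end{question}

\begin{question}
Which smooth symbols induce a bounded operator on the Hardy space of a Lie ball?
\end{question}

\end{document}
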